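\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cG{{\mathcal G}}
\def\sX{{\sf X}}
\def\Gr{\operatorname{\sf Gr}}
\def\QGr{\operatorname{\sf QGr}}
\def\Fdim{\operatorname{\sf Fdim}}
\def\Mod{\operatorname{\sf Mod}}
\def\add{\operatorname{\sf add}}
\def\proj{\operatorname{\sf proj}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\ann{\operatorname{ann}}
\def\coker{\operatorname{coker}}
\def\rank{\operatorname{rank}}
\def\op{{\rm op}}
\def\ve{\varepsilon}

\begin{document}

\title[Graded algebras and ultramatricial algebras]{The graded algebras $A$ for which $\QGr A$ is the module category of an ultramatricial algebra}
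\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{14A22, 16E50, 16S38, 16W50, 37B10}
\keywords{Non-commutative algebraic geometry, quotient category, ultramatricial algebra, von Neumann regular ring, quiver, subshift}

\begin{abstract}
S.~P.~Smith proved that the quasi-coherent sheaves on the non-commutative curve with homogeneous coordinate ring $k\langle x,y\rangle/(y^2)$ are the modules over an ultramatricial algebra. The same is known for all finitely presented monomial algebras. We determine all finitely generated graded algebras with this property over an algebraically closed field. They are those whose multiplication, after torsion is removed, has a bimodule splitting in high degrees, and the resulting category is always that of a finite quiver. Over any field we determine when the category is a module category at all. For the monomial algebra of a subshift this happens exactly when the subshift has finite type. Finally, we construct a quadratic algebra whose category is the module category of a simple von Neumann regular ring but is not the category of any quiver.
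\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. Algebras, functors, and unadorned tensor products are over $k$.

An $\NN$-graded algebra $A$ is {\sf standard} if it is generated by $A_0+A_1$ and this space has finite dimension. We make no assumption on the relations.

An algebra is {\sf locally semisimple} if it is the union of an ascending chain of finite dimensional semisimple subalgebras. It is {\sf ultramatricial} if these can be taken to be products of matrix algebras over $k$. The two notions agree when $k$ is algebraically closed.

\subsection{}
We write $\Gr A$ for the category of $\ZZ$-graded left $A$-modules and $\tau M$ for the sum of the finite dimensional graded submodules of $M$. The {\sf torsion} modules, those with $M=\tau M$, form a localizing subcategory $\Fdim A$. Let
$$
\pi^*:\Gr A \to \QGr A:=\frac{\Gr A}{\Fdim A}
$$
be the quotient functor and $\cO:=\pi^*A$. The category of right modules over a ring $S$ is denoted by $\Mod S$.

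All statements are for standard algebras. Section \ref{sect.weights} shows that every finitely generated $\NN$-graded algebra with $\dim_k A_0<\infty$ has the same $\QGr$ as an explicit standard algebra, so nothing is lost.

\subsection{}
The main theorem of \cite{Sm1} says that $\QGr\big(k\langle x,y\rangle/(y^{r+1})\big)\equiv \Mod S$ for an ultramatricial algebra $S$. When $r=1$ and $k=\mathbb C$, the norm closure of $S$ is Connes's algebra of the space of Penrose tilings. Smith \cite{Sm2} proved such an equivalence for the path algebra $kQ$ of every finite quiver. Holdaway and Smith \cite{HS} showed that every finitely presented monomial algebra has the same $\QGr$ as some $kQ$, and Holdaway and Sisodia \cite{HSi} allowed generators of arbitrary positive degree. These results give sufficient conditions, and they concern algebras with finitely many monomial relations. We give a necessary and sufficient condition that applies to all algebras.

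\subsection{The main result}
A {\sf cut} of width $n\ge 1$ for a standard algebra $A$ is a family of linear maps
$$
\Delta_{p,q}:A_{p+q}\to A_p\otimes A_q, \qquad p,q\ge n,
$$
each of which is a section of the multiplication map, such that
$$
\Delta_{p+i,q+j}(awb)=a\,\Delta_{p,q}(w)\,b
$$
for all $a\in A_i$, $w\in A_{p+q}$, $b\in A_j$, and $i,j\ge 0$. A cut is determined by the single map $\Delta_{n,n}$. A monomial algebra whose relations have length $\le n+1$ has the cut $uv\mapsto u\otimes v$, where $u$ and $v$ are words of lengths $p$ and $q$.

We write $T_C(W)$ for the tensor algebra of a bimodule $W$ over an algebra $C$.

\begin{thm}
\label{thm.main}
Let $A$ be a standard algebra over a perfect field. The following are equivalent:
\begin{enumerate}
\item $\QGr A\equiv \Mod S$ for some locally semisimple algebra $S$;
\item $\QGr A\equiv\QGr T_C(W)$ for some finite dimensional semisimple algebra $C$ and finite dimensional $C$-bimodule $W$;
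\item there is a graded ideal $I$ such that $IA_n\subset\tau A$ for some $n$ and $A/I$ has a cut.
\end{enumerate}
If $A$ itself has a cut, one can take $S=\varinjlim \End_{\Gr A}(A_{\ge n})$, and then $\cO$ corresponds to $S$.

If $k$ is algebraically closed, $S$ is ultramatricial and $T_C(W)$ can be taken to be the path algebra of a finite quiver.
\end{thm}

Conditions (1) and (2) are equivalent over every field. Thus the quivers of \cite{Sm2} already account for every ultramatricial algebra that occurs, up to Morita equivalence.

Suppose $A$ has no non-zero finite dimensional graded left or right ideals. Then the ideal $I$ in (3) must be zero. The definition of a cut is left-right symmetric, so we obtain the next result.

\begin{cor}
For such an algebra over a perfect field, condition (1) holds for $A$ if and only if $A$ has a cut, if and only if (1) holds for $A^{\op}$.
\end{cor}

Cuts are inherited by free products (Proposition \ref{prop.free}). So the theorem applies, for example, to every finite free product of copies of $k[x]$ and arbitrary finite dimensional connected standard algebras, monomial or not. The algebra in \cite{Sm1} is $k[x]*k[y]/(y^{r+1})$.

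\subsection{When $\QGr A$ is a module category}
Multiplication $A\otimes A_n\to A$ induces an epimorphism
$$
\mu_n:\cO(-n)\otimes A_n\to\cO .
$$
Let $R$ be a finite dimensional algebra and $V$ a finite dimensional $R$-bimodule that is projective as a left module. We call $(R,V)$ a {\sf stationary pair} and define
$$
S(R,V):=\varinjlim_n \End_R(V^{\otimes n}).
$$
Here tensor powers are over $R$, endomorphisms are those of left modules, and the maps in the directed system are $f\mapsto 1_V\otimes f$.

\begin{thm}
\label{thm.affine}
Let $A$ be a standard algebra over any field. The following are equivalent:
\begin{enumerate}
\item $\QGr A$ is equivalent to the category of modules over a ring;
\item products in $\QGr A$ are exact;
\item $\mu_n$ factors through $\mu_{n+1}$ for some $n\ge 1$;
\item $\QGr A\equiv \Mod S(R,V)$ for some stationary pair $(R,V)$.
\end{enumerate}
When they hold, $(R,V)$ can be chosen so that there is an equivalence $\QGr A\equiv\QGr T_R(V)$ commuting with the Serre twist. Every stationary pair occurs.
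\end{thm}

The equivalence of (1) and (2) is an analogue of Kanda's theorem \cite{K} that a divisorial noetherian scheme is affine if and only if products of quasi-coherent sheaves are exact. The rings $S(R,V)$ are known: up to taking opposites, they are the degree zero parts of the Leavitt rings studied by Chen and Wang \cite{CW}, who describe their module categories starting from a given pair $(R,V)$. Our task is the converse one of finding the pair.

\subsection{Monomial algebras}
Let $A$ be the quotient of $k\langle x_1,\ldots,x_g\rangle$, $\deg x_i=1$, by the ideal generated by any set of words, finite or infinite. A word is {\sf legal} if it is non-zero in $A$. Let $\sX$ be the subshift consisting of the bi-infinite sequences all of whose finite subwords are legal. Let $A_\sX$ be the monomial quotient of $A$ whose legal words are those that occur in $\sX$. The point modules over such algebras are studied in \cite{BG}.

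\begin{thm}
\label{thm.monomial}
For a monomial algebra $A$ the following are equivalent:
\begin{enumerate}
\item $\QGr A$ is equivalent to the category of modules over a ring;
\item $\QGr A\equiv\Mod S$ for some ultramatricial algebra $S$;
\item $\sX$ has finite type and $I:=\ker(A\to A_\sX)$ satisfies $IA_n\subset\tau A$ for some $n$.
\end{enumerate}
In particular, $\QGr A_\sX$ is a module category if and only if $\sX$ has finite type.
\end{thm}

This is a converse to the theorem of Holdaway and Smith.

\subsection{Von Neumann regularity is not enough}
The structural consequences drawn in \cite{Sm1}, such as the splitting of all short exact sequences of finitely presented objects, come from the fact that $S$ is a simple von Neumann regular ring. One might therefore expect that ``locally semisimple'' can be weakened to ``von Neumann regular'' in Theorem \ref{thm.main}. It cannot.

\begin{thm}
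\label{thm.example}
Over every field there is a connected quadratic algebra $A$ on $27$ generators such that
\begin{enumerate}
\item $\QGr A\equiv\Mod S$, with $\cO$ corresponding to $S$, for a simple von Neumann regular algebra $S$ that is a union of finite dimensional subalgebras;
\item $\QGr A$ is not equivalent to the module category of any locally semisimple algebra, and hence not to any $\QGr kQ$.
\end{enumerate}
\end{thm}

The gap between locally finite dimensional and locally semisimple algebras was studied by Farkas and Snider \cite{FS}. What we claim here is that it appears among the categories $\QGr A$ of finitely presented algebras.

\subsection{The Serre twist}
We do not prove that the equivalence in Theorem \ref{thm.main}(2) can be chosen to commute with the Serre twist. Our $W$ is built from a tensor power of $V$, not from $V$ itself. For monomial algebras it can be so chosen, by \cite{HS} and Lemma \ref{lem.ideal}. The general case is left open. It is of interest because, by \cite{Sm2} and a theorem of Bilich and Dor-On \cite{BD}, the category $\QGr kQ$ together with its twist determines the edge shift of $Q$ up to conjugacy.

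\section{Some general results}

Throughout, $A$ is a standard algebra, so $A_iA_j=A_{i+j}$. Homomorphisms of graded modules preserve degree, and $A\otimes A_n$ is graded by total degree. We write $\add M$ for the category of direct summands of finite direct sums of copies of $M$, and $\proj R$ for the category of finitely generated projective left $R$-modules. Our reference for quotient categories is \cite[Ch.~III]{Gab}.

\subsection{Generators of higher degree}
\label{sect.weights}
Let $D$ be a finitely generated $\NN$-graded algebra with $\dim_k D_0<\infty$, generated in degrees $\le r$. Its quasi-Veronese algebra $D^{[r]}$ (see \cite{Mori}) has as degree $n$ component the space of matrices $(D_{rn+i-j})_{0\le i,j<r}$. Grouping the components of a module into blocks of $r$ consecutive degrees gives an equivalence $\Gr D\equiv\Gr D^{[r]}$. It preserves dimension, so $\QGr D\equiv\QGr D^{[r]}$. A non-decreasing sequence of integers with steps $\le r$ cannot skip a block, so $D^{[r]}$ is standard.

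\subsection{Morphisms and truncations}
Let $M$ be a finitely generated graded module. Every $M_{\ge n}$ is finitely generated, and $M/M'$ is torsion if and only if $M'$ contains some $M_{\ge n}$. Hence
\begin{equation}
\label{eq.hom}
\Hom(\pi^*M,\pi^*L)=\varinjlim_n\Hom_{\Gr A}(M_{\ge n},L/\tau L)
\end{equation}
for all $L\in\Gr A$, and the maps in this directed system are injective. We will use two consequences.

First, $\Hom(\pi^*M,-)$ commutes with direct sums. So if $\pi^*M$ is a projective generator (a {\sf progenerator}), this functor is an equivalence $\QGr A\to\Mod\End(\pi^*M)$.

Second, if $\tau M=0$, then $\End(\pi^*M)$ is the ascending union of the finite dimensional algebras $\End(M_{\ge n})$. Replacing $M$ by $M/\tau M$, we see that for every finitely generated $M$ the elements of $\End(\pi^*M)$ are algebraic over $k$.

Define the functor $F$ on $\Gr A$ by $FM:=M(1)_{\ge 0}$. For $n\ge1$ we have $F^nM=M_{\ge n}(n)$ and $\pi^*F^nM\cong(\pi^*M)(n)$.

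The stabilization argument in the next proof is used for quivers in \cite[Sect.~3]{Sm2}; see also \cite[Sect.~3]{CW}.

\begin{lemma}
\label{lem.stat}
Let $M$ be finitely generated and suppose $F^{m+1}M\in\add F^mM$ for some $m\ge1$. For $j\gg0$ the module $N:=F^jM$ has the following properties.
\begin{enumerate}
\item $\add FN=\add N$, and $\add\pi^*N=\add(\pi^*M)(i)$ for all $i\in\ZZ$.
\item $R:=\End(N)^{\op}$ and $V:=\Hom(N,FN)$ form a stationary pair, and there is an equivalence $\add N\equiv\proj R$ under which $N$ corresponds to $R$ and $F$ to $V\otimes_R-$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) Because $F$ is additive, $\add F^mM\supset\add F^{m+1}M\supset\cdots$. The algebra $\End(F^mM)$ has finite dimension, so by the Krull--Schmidt theorem $\add F^mM$ has only finitely many indecomposable objects. The chain therefore stabilizes. Applying $\pi^*$ gives $\add\pi^*N=\add(\pi^*N)(1)$, and twisting this equality gives the rest.

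(2) Regard $N$, and hence $FN$, as an $A$-$R$-bimodule. Then $V$ is an $R$-bimodule. The functors $\Hom(N,-)$ and $N\otimes_R-$ are quasi-inverse equivalences between $\add N$ and $\proj R$. Since $FN\in\add N$, $V$ is left projective and evaluation $N\otimes_RV\to FN$ is an isomorphism of bimodules. Hence
$$
F(N\otimes_RU)=FN\otimes_RU\cong N\otimes_R(V\otimes_RU),
$$
naturally in $U\in\proj R$.
\end{pf}

\subsection{Left split algebras}
We call $A$ {\sf left split} if, for some $m$, the multiplication map $A_{\ge m}\otimes A_1\to A_{\ge m+1}$ has a section in $\Gr A$. The section restricts to a section for each larger $m$. Composing $q$ of these and multiplying out the last $q$ tensor factors gives, for each $q\ge0$, a section
\begin{equation}
\label{eq.section}
A_{\ge m+q}\longrightarrow A_{\ge m}\otimes A_q
\end{equation}
of the multiplication map. For $q=0$ it is $v\mapsto v\otimes1$.

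The next result plays the role of the progenerator theorem in \cite[Sect.~2]{Sm1}.

\begin{prop}
\label{prop.split}
\phantom{x}
\begin{enumerate}
\item If $A$ is left split, then $\Hom(\cO,\pi^*L)=\varinjlim\Hom(A_{\ge n},L)$ for all $L\in\Gr A$, $\cO$ is a progenerator, and $\End\cO=\varinjlim\End(A_{\ge n})$.
\item If $\tau A=0$ and $\cO$ is projective, then $A$ is left split.
\end{enumerate}
\end{prop}
\begin{pf}
(1) By (\ref{eq.section}), the inclusion $A_{\ge m+q}\to A_{\ge q}$ factors through the free module $A\otimes A_q$. So the functor $L\mapsto\varinjlim\Hom(A_{\ge n},L)$ preserves surjections and is therefore exact. It vanishes on torsion modules, because a map from $A_{\ge n}$ to a torsion module has finite dimensional image. By (\ref{eq.hom}) it equals $\Hom(\cO,\pi^*-)$, and this gives the formula for $\End\cO$. Every epimorphism in $\QGr A$ is isomorphic to the image of a surjection, so $\cO$ is projective.

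The splitting also says that $F^{m+1}A\in\add F^mA$. By Lemma \ref{lem.stat}, $\add\cO$ contains every $\cO(i)$. Hence $\cO$ is a generator.

(2) By (\ref{eq.hom}), a section of $\mu_1$ is represented by a map $A_{\ge m+1}\to A\otimes A_1$ that is a section of the multiplication map. Its image lies in $A_{\ge m}\otimes A_1$ for degree reasons.
\end{pf}

\begin{cor}
\label{cor.tensor}
If $(R,V)$ is a stationary pair, then $T:=T_R(V)$ is left split and $\QGr T\equiv\Mod S(R,V)$.
\end{cor}
\begin{pf}
The map $R\otimes V\to V$ of left $R$-modules splits. Applying $T\otimes_R-$ shows that $T\otimes V\to T_{\ge1}$ splits. Since $F^nT=T\otimes_RV^{\otimes n}$, we have $\End(T_{\ge n})=\End_R(V^{\otimes n})$, and restriction to $T_{\ge n+1}$ is $f\mapsto1_V\otimes f$.
\end{pf}

\subsection{Removing torsion}
The submodule $\tau A$ is a two-sided ideal, and $(\tau A)M\subset\tau M$ for every $M\in\Gr A$.

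\begin{lemma}
\label{lem.ideal}
If $I$ is a graded ideal and $IA_n\subset\tau A$, then the inclusion $\Gr(A/I)\to\Gr A$ induces an equivalence $\QGr(A/I)\equiv\QGr A$ commuting with the Serre twist.
\end{lemma}
\begin{pf}
The subcategory $\Gr(A/I)$ is closed under submodules and quotients, and torsion has the same meaning over both algebras. So the induced functor is fully faithful. Given $M\in\Gr A$, let $M'=A_{\ge n}M$. Then $M/M'$ is torsion and $IM'\subset(\tau A)M\subset\tau M$. Hence $M'/\tau M'$ is an $A/I$-module that is isomorphic to $M$ in $\QGr A$.
\end{pf}

\section{Proof of Theorem \ref{thm.affine}}

\subsection{Construction of a progenerator}

\begin{lemma}
\label{lem.lift}
If $g:\cG\to\cO$ is an epimorphism, then $\mu_n$ factors through $g$ for all $n\gg0$.
\end{lemma}
\begin{pf}
We may assume $g=\pi^*\gamma$ for a homomorphism $\gamma:M\to A/\tau A$. The cokernel of $\gamma$ is cyclic and torsion, so the image of $\gamma$ contains $(A/\tau A)_{\ge n}$ for $n\gg0$. The map from the free module $A\otimes A_n$ to $A/\tau A$ then lifts to $M$.
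\end{pf}

\begin{lemma}
\label{lem.proj}
If $\mu_n$ factors through $\mu_{n+1}$, then $\cO(-n)\otimes A_n$ has a projective direct summand that maps onto $\cO$.
\end{lemma}
\begin{pf}
For $a\in A_j$, let $\rho_a:\cO(i)\to\cO(i+j)$ be induced by right multiplication by $a$, for any $i$. Thus $\rho_{ab}=\rho_b\rho_a$, and the components of $\mu_j$ are the $\rho_a$ with $a$ in a basis of $A_j$.

By hypothesis, for each $c\in A_n$ we can write $\rho_c=\sum\rho_{c_l}\theta_l$ with $c_l\in A_{n+1}$. Twisting this equation and composing with $\rho_b$ gives $\rho_{cb}=\sum\rho_{c_lb}\theta_l$ for every homogeneous $b$. So $\mu_m$ factors through $\mu_{m+1}$ for all $m\ge n$, and therefore $\mu_n$ factors through every such $\mu_m$.

Call a morphism {\sf liftable} if it factors through every epimorphism onto its target. The liftable morphisms form a two-sided ideal of $\QGr A$; for composition on the left, use the fact that a pullback of an epimorphism is an epimorphism. This ideal is stable under twisting. By Lemma \ref{lem.lift} and the previous paragraph it contains $\mu_n$, hence every $\rho_c$ with $c\in A_n$.

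Since $A_{2n}=A_nA_n$, we have $\mu_{2n}=\mu_n\nu$ where $\nu$ is a matrix whose entries have the form $\rho_c$, $c\in A_n$. In particular, $\nu$ is liftable. Write $\mu_n=\mu_{2n}\theta$ and put $\varphi=\nu\theta$. Then $\varphi$ is a liftable endomorphism of $\cO(-n)\otimes A_n$ and $\mu_n\varphi=\mu_n$.

Since $\varphi$ is algebraic over $k$, Fitting's lemma in $k[\varphi]$ provides an idempotent $e\in\varphi k[\varphi]$ such that $\varphi^te=\varphi^t$ for some $t$. Then $\mu_ne=\mu_n\varphi^te=\mu_n$, so the image of $e$ maps onto $\cO$. Because $e$ is liftable, so is the identity morphism of its image. That image is therefore projective.
\end{pf}

\begin{prop}
\label{prop.N}
Suppose $\mu_n$ factors through $\mu_{n+1}$ for some $n\ge1$. Then there is a finitely generated module $N=N_{\ge0}$ such that
\begin{enumerate}
\item $\tau N=0$ and $\add FN=\add N$;
\item $\pi^*N$ is a progenerator, and is a direct summand of a finite direct sum of twists of $\cO$;
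\item $\End(\pi^*N)\cong S(R,V)$, where $(R,V)$ is the pair in Lemma \ref{lem.stat}, and the maps in the directed system defining $S(R,V)$ are injective.
\end{enumerate}
\end{prop}
\begin{pf}
Let $\cP$ be the projective object in Lemma \ref{lem.proj}. It is a quotient of a finite direct sum of copies of $\cO(-n)$, hence of copies of $\cP(-n)$. So $\cP\in\add\cP(-n)$. It follows that
$$
\cP':=\cP\oplus\cP(-1)\oplus\cdots\oplus\cP(1-n)
$$
satisfies $\cP'(1)\in\add\cP'$.

Write $\cP'=\pi^*M$ with $M$ finitely generated and $\tau M=0$. By (\ref{eq.hom}), the morphisms that exhibit $\cP'(1)$ as a summand of $(\cP')^d$ are represented on truncations, and their composition there is the identity. So $F^{m+1}M\in\add F^mM$ for $m\gg0$.

Let $N$ be the module given by Lemma \ref{lem.stat}. Then $\pi^*N$ is a twist of $\cP'$, and $\add\pi^*N$ contains every $\cP(i)$. Since $\cP(i)$ maps onto $\cO(i)$, $\pi^*N$ is a generator. Finally, $\End(\pi^*N)$ is the ascending union of the algebras $\End(F^jN)\cong\End_R(V^{\otimes j})$.
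\end{pf}

\subsection{The proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are clear, and (3)$\Rightarrow$(4) is Proposition \ref{prop.N}.

(2)$\Rightarrow$(3). The product of the epimorphisms $\mu_m$, $m\ge1$, is an epimorphism onto $\prod\cO$. Pulling it back along the diagonal $\cO\to\prod\cO$ gives an epimorphism $g:\cG\to\cO$ that factors through every $\mu_m$. By Lemma \ref{lem.lift}, some $\mu_n$ factors through $g$, hence through $\mu_{n+1}$.

Now take $N$ and $(R,V)$ from Proposition \ref{prop.N}. By (\ref{eq.hom}) and Lemma \ref{lem.stat},
$$
\Hom\big((\pi^*N)(i),(\pi^*N)(j)\big)=\varinjlim_l\Hom_R\big(V^{\otimes(l+i)},V^{\otimes(l+j)}\big),
$$
and the twist acts by re-indexing the limit. By Proposition \ref{prop.split} and Corollary \ref{cor.tensor}, the same description holds for the objects $\cO(i)$ of $\QGr T_R(V)$. In both categories these objects are small projective generators, so each category is equivalent to the category of modules over the small category they form. The resulting equivalence commutes with the twist. Every stationary pair occurs by Corollary \ref{cor.tensor}. \hfill$\square$

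\subsection{The Grothendieck group}
Let $\Lambda$ be the non-negative integer matrix by which $V\otimes_R-$ acts on $K_0(\proj R)=\ZZ^s$. Since $\add F^jN=\add N$ for all $j$, the ordered Grothendieck group of $\add\pi^*N$ is the direct limit of
$$
\ZZ^s\stackrel{\Lambda}{\longrightarrow}\ZZ^s\stackrel{\Lambda}{\longrightarrow}\ZZ^s\stackrel{\Lambda}{\longrightarrow}\cdots,
$$
and the twist $(1)$ acts as $\Lambda$. The stationary form of $K_0$ found in \cite{Sm1} is therefore present whenever $\QGr A$ is a module category.

\subsection{Right torsion is bounded}
For $n\ge1$ let $I_n:=\{a\in A\;|\;aA_n=0\}$. Then $I_n=\ann(F^nA)$, so the $I_n$ form an ascending chain of graded two-sided ideals.

\begin{prop}
\label{prop.right}
Suppose $\tau A=0$ and $\QGr A$ is a module category. Let $N$ be as in Proposition \ref{prop.N} and $I:=\ann N$. Then $I_n=I$ for all $n\gg0$, and $A/I$ embeds in a finite direct sum of copies of $N$.
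\end{prop}
\begin{pf}
Since $\add F^jN=\add N$, we have $\ann(F^jN)=I$ for all $j$. Comparing degree zero components also gives $\ann(N_j)=\ann(N_0)$ for all $j\ge0$. So $I=\ann(N_0)$, and a basis of $N_0$ provides the embedding.

The object $\pi^*N$ is a summand of a finite direct sum $\bigoplus_l\cO(i_l)$. Both $N$ and $A$ are torsion-free, so $F^jN$ is a summand of $\bigoplus_lF^{j+i_l}A$ for all $j\gg0$. Hence $I\supset I_n$ for all $n$.

There is also an epimorphism $(\pi^*N)^d\to\cO$. It is represented on truncations by a map with finite dimensional cokernel, so $(F^jN)^d$ maps onto $F^jA$ for $j\gg0$. Hence $I\subset I_j$ for $j\gg0$.
\end{pf}

\section{Proof of Theorem \ref{thm.main}}

In this section $E_j:=\End_{\Gr A}(A_{\ge j})$.

\subsection{A cut gives local semisimplicity}

\begin{prop}
\label{prop.cut1}
Suppose $A$ has a cut of width $n$. Then $A$ is left split. If $k$ is perfect, each restriction map $E_j\to E_{j+2n}$ factors through a finite dimensional semisimple algebra, so $\varinjlim E_j$ is locally semisimple.
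\end{prop}
\begin{pf}
The maps $\Delta_{p,n}$, $p\ge n$, form a section $A_{\ge2n}\to A_{\ge n}\otimes A_n$ in $\Gr A$. Follow it by a linear section $A_n\to A_{n-1}\otimes A_1$ on the second factor, and multiply the first two factors. The result is a section $A_{\ge2n}\to A_{\ge2n-1}\otimes A_1$, so $A$ is left split.

Let $E=E_n$, and let $E'$ be the algebra of degree-preserving endomorphisms of the {\it right} module $A_{\ge n}$. Let $\ve$ be the bimodule endomorphism of $A_{\ge n}\otimes A_{\ge n}$ that sends $u\otimes v\in A_p\otimes A_q$ to $\Delta_{p,q}(uv)$. It is idempotent.

We claim that $\ve\in E\otimes E'$. Write its restriction to $A_n\otimes A_n$ as $\sum e_i\otimes e_i'$, where the $e_i$ and the $e'_i$ are linearly independent families in $\End_kA_n$. Suppose $\sum_la_lw_l=0$ with $a_l\in A_p$ and $w_l\in A_n$. Then
$$
\sum_i\Big(\sum_la_le_i(w_l)\Big)\otimes e'_i(w')=0\qquad\hbox{for all }w'\in A_n,
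$$
so $\sum_la_le_i(w_l)=0$ for each $i$. Hence $e_i$ extends to an element of $E$. By symmetry $e_i'$ extends to an element of $E'$, and the claim follows.

Since $k$ is perfect, Wedderburn's principal theorem provides semisimple complements $C\subset E$ and $C'\subset E'$ to the radicals, and $C\otimes C'$ is a complement to the radical of $E\otimes E'$. Idempotents that agree modulo the radical are conjugate. So $\ve=u\ve_0u^{-1}$ for a unit $u\in E\otimes E'$ and an idempotent $\ve_0\in C\otimes C'$.

Fix $j$ and consider the graded left module $H:=A_{\ge n}\otimes A_{n+j}$. The algebra $E\otimes E'$ acts on $H$, and $E_j$ acts on its second factor. These actions commute: if $g\in E'$, $f\in E_j$, $a\in A_n$, and $b\in A_j$, then
$$
gf(ab)=g(a)f(b)=fg(ab).
$$
Multiplication $H\to A_{\ge2n+j}$ is $E_j$-equivariant and restricts to an isomorphism on $\ve H$. Hence there are $E_j$-equivariant isomorphisms
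$$
A_{\ge2n+j}\cong\ve H\cong\ve_0H
$$
in $\Gr A$.

The algebra $D:=\End_{C'}(A_{n+j})$ is semisimple and contains the image of $E_j$. Its action on the second factor of $H$ commutes with $A$ and with $\ve_0$. So the action of $E_j$ on $A_{\ge2n+j}$ extends to an action of $D$. In other words, $E_j\to E_{2n+j}$ factors through $D$.
\end{pf}

\subsection{Local semisimplicity gives a cut}
The first step is Maschke's averaging argument. The second shows that equivariance for $E_m$ forces linearity on the right.

\begin{prop}
\label{prop.cut2}
Suppose $k$ is perfect, $\tau A=0$, $\cO$ is projective, and $\End\cO$ is locally semisimple. Then $A$ has a cut.
\end{prop}
\begin{pf}
By Proposition \ref{prop.split}, $A$ is left split; fix $m\ge1$ as in (\ref{eq.section}). Since $\End\cO$ is the ascending union of the $E_j$, there are an integer $n\ge m$ and a semisimple algebra $C$ with $E_m\subset C\subset E_n$.

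The multiplication map $A_{\ge n}\otimes A_n\to A_{\ge2n}$ is $C$-equivariant, where $C$ acts on the second tensor factor. By (\ref{eq.section}) it has a section $s_0$ in $\Gr A$. Because $k$ is perfect, $C$ is separable: there is an element $\sum c_i\otimes c_i'\in C\otimes C$ such that $\sum c_ic_i'=1$ and $\sum cc_i\otimes c_i'=\sum c_i\otimes c'_ic$ for all $c\in C$. Then
$$
s:=\sum(1\otimes c_i)\circ s_0\circ c_i'
$$
is a section in $\Gr A$ that commutes with $C$, and hence with $E_m$.

Fix $q\ge0$ and a basis $\{x_l\}$ of $A_q$. Write the section (\ref{eq.section}) as $v\mapsto\sum y_l(v)\otimes x_l$, and define
$$
\Delta_{p,n+q}(v):=\sum_ls\big(y_l(v)\big)\,x_l\qquad\hbox{for }p\ge n\hbox{ and }v\in A_{p+n+q}.
$$
These maps are sections of multiplication, and they are compatible with left multiplication because $s$ and the $y_l$ are.

For $b\in A_q$ the maps $r_l:u\mapsto y_l(ub)$ belong to $E_m$, and $ub=\sum r_l(u)x_l$ for all $u\in A_{\ge m}$. Therefore, if $w\in A_{p+n}$,
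$$
\Delta_{p,n+q}(wb)=\sum_ls\big(r_l(w)\big)x_l=\sum_l\big((1\otimes r_l)s(w)\big)x_l=s(w)\,b.
$$
This holds for every $q$, so the $\Delta_{p,n+q}$ are also compatible with right multiplication. They form a cut of width $n$.
\end{pf}

\subsection{The proof}
If $S$ is locally semisimple, so is $eM_d(S)e$ for every idempotent $e\in M_d(S)$. Thus, if (1) holds, every finitely generated projective object in $\QGr A$ has a locally semisimple endomorphism algebra.

(3)$\Rightarrow$(1). Combine Lemma \ref{lem.ideal} with Propositions \ref{prop.cut1} and \ref{prop.split} applied to $A/I$. Taking $I=0$ proves the assertion about algebras that have a cut.

(2)$\Rightarrow$(1). This follows from Corollary \ref{cor.tensor}, since each $\End_C(W^{\otimes j})$ is semisimple.

(1)$\Rightarrow$(2). By Theorem \ref{thm.affine}, Proposition \ref{prop.N} applies, and $S(R,V)\cong\End(\pi^*N)$ is locally semisimple. So there are a semisimple algebra $C$ and an integer $n\ge1$ such that
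$$
R^{\op}=\End_R(R)\subset C^{\op}\subset\End_R(V^{\otimes n}).
$$
This makes $V^{\otimes n}$ an $R$-$C$-bimodule, extending its right $R$-module structure. Define the $C$-bimodule $W:=C\otimes_RV^{\otimes n}$ and the functors
$$
\Psi:=C\otimes_R-\qquad\hbox{and}\qquad\Phi:=V^{\otimes n}\otimes_C-.
$$
Then $\Phi\Psi\cong V^{\otimes n}\otimes_R-$, $\Psi\Phi\cong W\otimes_C-$, and $\Psi R=C$. In the directed system
$$
\End(R)\to\End(\Psi R)\to\End(\Phi\Psi R)\to\End(\Psi\Phi\Psi R)\to\cdots,
$$
the algebras $\End((\Phi\Psi)^jR)$ have limit $S(R,V)$ and the algebras $\End((\Psi\Phi)^jC)$ have limit $S(C,W)$. Hence
$$
\QGr A\equiv\Mod S(R,V)\equiv\Mod S(C,W)\equiv\QGr T_C(W).
$$
Neither this argument nor the previous one uses perfectness.

If $k$ is algebraically closed, choose an idempotent $e\in C$ such that $CeC=C$ and $eCe$ is a product of copies of $k$. Then $eT_C(W)e=T_{eCe}(eWe)$ is the path algebra of a finite quiver, and $M\mapsto eM$ induces an equivalence of the quotient categories.

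(1)$\Rightarrow$(3). By Lemma \ref{lem.ideal} we may replace $A$ by $A/\tau A$ and assume $\tau A=0$. Let $I$ be the ideal in Proposition \ref{prop.right} and put $B=A/I$. Then $IA_n=0$ for $n\gg0$. Also, $B$ embeds in some $N^d$, so $\tau B=0$.

The object $\pi^*B$ is a subobject of $(\pi^*N)^d$. It is a quotient of $\cO$, hence of a finite direct sum of copies of $\pi^*N$. It therefore corresponds to a finitely generated submodule of a free module over $\End(\pi^*N)$. This ring is locally semisimple, hence von Neumann regular, so the submodule is a direct summand \cite[Thm.~1.11]{G}. Thus $\pi^*B$ is projective and its endomorphism algebra is locally semisimple.

Under the equivalence $\QGr B\equiv\QGr A$ of Lemma \ref{lem.ideal}, $\pi^*B$ is the structure sheaf of $B$. By Proposition \ref{prop.cut2}, $B$ has a cut. \hfill$\square$

\section{Monomial algebras and free products}

\subsection{Proof of Theorem \ref{thm.monomial}}
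A subshift has finite type if and only if it has only finitely many minimal forbidden words, that is, if and only if $A_\sX$ is finitely presented.

(3)$\Rightarrow$(2). By Lemma \ref{lem.ideal}, $\QGr A\equiv\QGr A_\sX$. A finitely presented monomial algebra has the same $\QGr$ as a path algebra \cite[Thm.~1.1]{HS}, and $\QGr kQ$ is the module category of an ultramatricial algebra \cite[Thm.~1.1]{Sm2}.

(2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3). Multiplication by a word sends distinct legal words to distinct legal words or to zero. So $\tau A$ is spanned by the legal words that do not have arbitrarily long legal extensions to the left. Likewise, the ideals $I_n$ of $A/\tau A$ are spanned by words. By K\"onig's lemma, the words that survive in the quotient of $A/\tau A$ by $\bigcup I_n$ are exactly those that occur in $\sX$. By Proposition \ref{prop.right}, the union equals some $I_n$. This proves the second assertion in (3), and Lemma \ref{lem.ideal} allows us to assume that $A=A_\sX$.

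Now $\tau A=0$. By Theorem \ref{thm.affine}(3) and (\ref{eq.hom}), for some $m$ and $n$ there is a homomorphism of graded left modules
$$
\theta:A_{\ge m}\otimes A_n\to A\otimes A_{n+1}
$$
that commutes with the multiplication maps to $A$.

Let $u$ be a word of length $\ge m$, and let $x$ and $z$ be letters such that $zu$ and $ux$ are legal. Since $ux$ occurs in $\sX$, there is a word $w$ of length $n$ such that $uxw$ is legal. Expand $\theta(ux\otimes w)$ in the basis of tensor products of legal words. Its image under multiplication is $uxw$, so $u\otimes xw$ has coefficient $1$. Hence $zu\otimes xw$ has coefficient $1$ in
$$
z\,\theta(ux\otimes w)=\theta(zux\otimes w).
$$
It follows that $zux$ is legal. So every minimal forbidden word has length at most $m+1$, and $\sX$ has finite type. \hfill$\square$

\subsection{Free products}
A finite dimensional standard algebra has a cut, namely the zero maps, for any width $n$ with $A_n=0$. The polynomial ring $k[x]$ also has one.

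\begin{prop}
\label{prop.free}
If the connected standard algebras $A$ and $A'$ have cuts of width $n$, then their free product $A*A'$ has a cut of width $2n$.
\end{prop}
\begin{pf}
We first choose sections $s_{p,q}:A_{p+q}\to A_p\otimes A_q$ for all $p,q\ge1$.
\begin{itemize}
\item If $p,q\ge n$, let $s_{p,q}=\Delta_{p,q}$.
\item If $p<n$ and $q\ge2n$, apply $\Delta_{n,p+q-n}$, then a fixed linear section $A_n\to A_p\otimes A_{n-p}$, and multiply the last two factors.
\item If $q<n$ and $p\ge2n$, use the mirror image of this construction.
\item In all other cases choose any section.
\end{itemize}
For $a\in A_1$ we then have $s_{p+1,q}(aw)=as_{p,q}(w)$ whenever $p\ge2n$, and $s_{p,q+1}(wa)=s_{p,q}(w)a$ whenever $q\ge2n$. Do the same for $A'$.

The space $(A*A')_{p+q}$ is the direct sum of the products $U_1\otimes\cdots\otimes U_l$ of total degree $p+q$ in which the $U_i$ are components of positive degree, taken alternately from $A$ and $A'$. For $p,q\ge2n$ define $\Delta_{p,q}$ on such a summand as follows. If $U_1\otimes\cdots\otimes U_i$ has degree $p$ for some $i$, separate the product after $U_i$. Otherwise position $p$ falls inside some $U_i$, and we apply the appropriate $s_{p',q'}$ to that factor.

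Left multiplication by an element of $A_1$ or $A_1'$ either adjoins a new first factor or changes only $U_1$. It clearly commutes with $\Delta$, unless it changes $U_1$ and position $p$ falls inside $U_1$. In that case $p'=p\ge2n$, so it commutes by the choice of $s_{p',q'}$. The argument on the right is the same.
\end{pf}

\section{A regular ring that is not locally semisimple}

In this section we prove Theorem \ref{thm.example}. A morphism $g$ is {\sf regular} if $g=gg'g$ for some $g'$. Functors preserve regularity, and a direct sum of morphisms is regular if and only if each summand is. We will construct a functor on projective modules that makes each morphism regular after finitely many applications, with no bound on the number needed.

\subsection{The Kronecker algebra}
Let $R$ be the path algebra of the quiver with two vertices and three parallel arrows. As a left module, $R=P_1\oplus P_2$, where $\End P_1=\End P_2=k$, $\Hom(P_2,P_1)=0$, and $\Hom(P_1,P_2)$ has a basis $h_0,h_1,h_2$. Thus $\dim_kP_1=1$ and $\dim_kP_2=4$.

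A {\sf triple} $f=(f_0,f_1,f_2)$ of linear maps $K\to L$ between finite dimensional vector spaces defines a morphism
$$
[f]:=\sum f_i\otimes h_i:K\otimes P_1\to L\otimes P_2.
$$
Since $\Hom(P_2,P_1)=0$, $[f]$ is regular if and only if $f=0$.

An arbitrary morphism in $\proj R$ has the form
\begin{equation}
\label{eq.block}
\begin{pmatrix}\alpha\otimes1&0\\ [\gamma]&\beta\otimes1\end{pmatrix}:
(K_1\otimes P_1)\oplus(K_2\otimes P_2)\to(L_1\otimes P_1)\oplus(L_2\otimes P_2),
\end{equation}
where $\alpha:K_1\to L_1$ and $\beta:K_2\to L_2$ are linear and $\gamma$ is a triple of maps $K_1\to L_2$.

\begin{lemma}
\label{lem.reduce}
The morphism (\ref{eq.block}) is isomorphic to the direct sum of a regular morphism and $[\bar\gamma]$, where $\bar\gamma$ is the induced triple of maps $\ker\alpha\to\coker\beta$.
\end{lemma}
\begin{pf}
Choose complements, so that each of $\alpha$ and $\beta$ is the direct sum of an isomorphism and a zero map. Row operations with the invertible block of $\alpha$ make $\gamma$ vanish on the complement of $\ker\alpha$. Column operations with the invertible block of $\beta$ then remove the component of $\gamma$ in the image of $\beta$. Neither operation changes $\bar\gamma$.
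\end{pf}

\subsection{The functor $G$}
To define an additive functor $G:\proj R\to\proj R$, we may choose $GP_1$, $GP_2$, and the three morphisms $Gh_i$ freely. Take
$$
GP_1=P_1^3\oplus P_2^2\qquad\hbox{and}\qquad GP_2=P_1^4\oplus P_2^3,
$$
and choose the $Gh_i$ so that, for every triple $f$, the morphism $G[f]$ has components
\begin{align*}
\alpha&:K^3\to L^4,&\alpha(v,u_1,u_2)&=(f_1u_1-f_0v,\;f_2u_1,\;f_1u_2,\;f_2u_2-f_0v),\\
\beta&:K^2\to L^3,&\beta(w_1,w_2)&=(f_1w_1+f_2w_2,\;f_0w_1,\;f_0w_2),\\
\gamma_i&:K^3\to L^3,&\gamma_i(v,u_1,u_2)&=(f_iv,0,0).
\end{align*}
This is possible because the entries of these block matrices are fixed linear combinations of $f_0,f_1,f_2$. The $Gh_i$ are linearly independent, so $G$ is faithful.

Let $V:=GR$. Then $(R,V)$ is a stationary pair, $G\cong V\otimes_R-$, and $\dim_kV=7+5\cdot4=27$. The algebra $S:=S(R,V)$ is the ascending union of the algebras $\End(G^jR)$.

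Given a triple $f$, let $\hat f:K\to L^2$ be the map $v\mapsto(f_1v,f_2v)$, and define
\begin{align*}
K'&:=\{v\in K\;|\;(f_0v,0)\hbox{ and }(0,f_0v)\hbox{ belong to }\hat f(K)\},\\
L'&:=L\big/\big(f_1(\ker f_0)+f_2(\ker f_0)\big).
\end{align*}
Let $f'$ be the induced triple of maps $K'\to L'$.

The map $(v,u_1,u_2)\mapsto v$ sends $\ker\alpha$ onto $K'$, and the map $l\mapsto(l,0,0)$ induces an embedding $L'\to\coker\beta$. So $\bar\gamma$ is the direct sum of $f'$ and a zero triple. By Lemma \ref{lem.reduce},
\begin{equation}
\label{eq.derived}
G[f]\;\cong\;[f']\oplus(\hbox{a regular morphism}).
\end{equation}

\begin{prop}
\label{prop.reg}
$S$ is a simple von Neumann regular ring.
\end{prop}
\begin{pf}
Suppose $K'=K$ and $L'=L$. The second equality gives $\ker f_0\subset\ker\hat f$, and the first gives $\hat f(K)\supset f_0(K)\oplus f_0(K)$. Hence
$$
2\rank f_0\le\rank\hat f\le\rank f_0.
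$$
So $f_0=0$, whence $\hat f=0$ and $f=0$.

Thus $\dim K'+\dim L'<\dim K+\dim L$ whenever $f\ne0$. By (\ref{eq.derived}) and induction, $G^n[f]$ is regular for some $n$. By Lemma \ref{lem.reduce} the same is true of every morphism in $\proj R$, in particular of every element of $\End(G^jR)$. So $S$ is von Neumann regular.

A non-zero ideal of $S$ therefore contains a non-zero idempotent $e\in\End(G^jR)$ for some $j$. The image of $Ge$ has both $P_1$ and $P_2$ as summands, so $Ge$ generates the unit ideal of $\End(G^{j+1}R)$. Hence $S$ is simple.
\end{pf}

\begin{prop}
\label{prop.notss}
$S$ is not locally semisimple.
\end{prop}
\begin{pf}
Let $K_n$ be the vector space with basis the words of length $\le n$ in the letters $1$ and $2$. Let $f^{[n]}$ be the following triple of maps $K_n\to K_n$: $f_0$ is the identity and, for $i=1,2$, $f_i$ deletes the last letter of each word ending in $i$ and kills all other words.

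For $n\ge1$ the image of $\hat f$ is $K_{n-1}\oplus K_{n-1}$, so $K'=K_{n-1}$ and $L'=K_n$. Thus $(f^{[n]})'$ is the direct sum of $f^{[n-1]}$ and a zero triple. By (\ref{eq.derived}), $G^n[f^{[n]}]$ has $[f^{[0]}]=h_0$ as a direct summand, so it is not regular.

If $S$ were locally semisimple, there would be a semisimple algebra $C$ with $\End(R)\subset C\subset\End(G^nR)$ for some $n$. All matrices over $C$ are regular, so $G^n$ would send every morphism between finitely generated free $R$-modules to a regular morphism. But $[f^{[n]}]$ is a direct summand of such a morphism. This is a contradiction.
\end{pf}

\subsection{Proof of Theorem \ref{thm.example}}
Let $T=T_R(V)$ and $A:=k\oplus T_{\ge1}$. Then $A$ is the connected algebra generated by the 27-dimensional space $V$ subject to the quadratic relations
$$
vr\otimes v'=v\otimes rv',\qquad v,v'\in V,\ r\in R.
$$
By Corollary \ref{cor.tensor}, the map $T_{\ge1}\otimes V\to T_{\ge2}$ has a $T$-linear section, so $A$ is left split.

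Let $n\ge1$ and let $\varphi$ be an $A$-linear endomorphism of $A_{\ge n}=T_{\ge n}$. For $r\in R$, $v\in V$, and $w\in T_{\ge n}$ we have $\varphi(rvw)=rv\varphi(w)=r\varphi(vw)$. So $\varphi$ is $T$-linear on $T_{\ge n+1}$. Therefore
$$
\varinjlim\End_{\Gr A}(A_{\ge n})=\varinjlim\End_{\Gr T}(T_{\ge n})=S.
$$
Part (1) now follows from Propositions \ref{prop.split} and \ref{prop.reg}.

If $\QGr A$ were equivalent to $\Mod S'$ with $S'$ locally semisimple, then $S$ would be isomorphic to some $eM_d(S')e$ and hence locally semisimple. This contradicts Proposition \ref{prop.notss}, and proves (2). \hfill$\square$

\end{document}
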